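\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\config}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Uniform asymptotics for disks in a strip]{Uniform asymptotics for the Betti numbers of disks in an infinite strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert, Kahle and MacPherson found the order of growth of the Betti numbers $\beta_j$ of the configuration space of $n$ hard unit disks in a strip of width $w$, with $j$ and $w$ fixed. We let both $j$ and $w$ vary with $n$.

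We give formulas for $\beta_j$, accurate to a factor $1+o(1)$, at all points of the homological liquid regime with $j\le n-(\log n)^{C_0}$, where $C_0$ is an absolute constant. For $2\le w\le n/(\log n)^{C_0}$ this is the whole liquid regime. For all $w\ge2$, with no excluded liquid degrees, we show that $\log\beta_j\sim j\log n+(n-j)\log(1+\lfloor j/(w-1)\rfloor)$.

It follows that for fixed width the Betti numbers have a thermodynamic limit, which is real-analytic and strictly concave in $j/n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\config(n,w)$ be the space of placements of $n$ labeled disks of diameter $1$, with disjoint interiors, in the strip $\mathbb{R}\times[0,w]$. We are interested in the size of $\beta_j=\beta_j[\config(n,w)]$ as a function of all three integer parameters.

Assume $w\ge2$. Alpert, Kahle and MacPherson \cite{AKM} showed that $\beta_j$ agrees with the Betti number for points in the plane when $j\le w-2$, and vanishes when $j>n-\lceil n/w\rceil$. What remains is the \emph{liquid regime}
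\[ w-1\le j\le n-\lceil n/w\rceil . \]
Throughout, we write
\[ j=q(w-1)+r\quad(0\le r<w-1),\qquad m=n-j,\qquad \delta=mw-n . \]
The liquid regime is then given by $q\ge1$ and $\delta\ge0$. The main theorem of \cite{AKM} says that, for fixed $j$ and $w$ with $q\ge1$, $\beta_j$ lies between two constant multiples of $(q+1)^nn^{qw+2r}$. The constants depend on $j$ and $w$.

Our formulas involve one explicit entire function. For $1\le k\le w$ and $0\le s\le1$, put
\[ h_l=\frac{z^{l-1}}{l},\qquad H=\sum_{l=1}^wh_l,\qquad H_{k,s}=sh_k+\sum_{l=k+1}^wh_l . \]
Let $\pi_{k,s}(N)$ be the coefficient of $\xi^N$ in $\exp\big(s\xi^k/k+\sum_{l>k}\xi^l/l\big)$, and set
\begin{equation}\label{eq:G}
G(y,z)=y^2\sum_{k=1}^w\sum_{a=0}^{k-1}\frac{z^{w-1+a}}{k}\int_0^1\pi_{k,s}(w+1+a-k)\,e^{yH_{k,s}}\,ds .
\end{equation}
For $z>0$, let $y(z)$ be the positive solution of $G(y,z)=1$, and put
\[ \mu(z)=-z\,y'(z)/y(z),\qquad \sigma^2(z)=z\mu'(z). \]
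We will see that $\mu$ is an increasing bijection from $(0,\infty)$ to $(0,w-1)$. Finally, let $c_w(N,M)$ count the permutations of $N$ letters with $M$ cycles, all of length at most $w$, and let $\kappa(N)=\sqrt{2\pi N}\,N^Ne^{-N}/N!$.

\begin{theorem}[Asymptotics with $j$ and $w$ varying]\label{thm:main}
There is an absolute constant $C_0$ such that the following hold along every sequence $(n,j,w)$ in the liquid regime with $w\ge2$ and $n\to\infty$.
\begin{enumerate}
\item (Dilute range.) If $\dfrac{j\log w}{mw}\to0$, then
\[ \beta_j\sim\sum_{b=0}^{q}\frac{n!}{(n-bw)!}\,(b+1)^{m-b}\,c_w(n-bw,m-b)\,E_b , \]
where
\[ E_b=\frac{\inf_{y,z>0}\;e^{yH}\,G^b\,y^{-m}z^{-j}}{\inf_{y,z>0}\;e^{yH}\,(yz^{w-1}e^{yH})^b\,y^{-m}z^{-j}} . \]
Uniformly in $b$, we have $\log E_b=-(1+o(1))\,\eta_b\,b(b+1)/m$, where $1\le\eta_b=O(\log(2+j/m))$, and $\eta_b\to1$ if $j=o(n)$.
\item (Dense range.) If $\dfrac{j\log w}{mw}$ is bounded away from $0$, $m\ge(\log n)^{C_0}$, and $\delta\ge1$, then
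\[ \beta_j\sim n!\cdot\frac{e^{yH(z)}}{y\,G_y(y,z)}\cdot\frac{\kappa(\delta)}{\sqrt{2\pi m\,\sigma^2(z)}}\cdot y^{-m}z^{-j}, \]
where $\mu(z)=j/m$ and $y=y(z)$.
\item If $\delta=0$, then $\beta_j=n!/w^m$.
\end{enumerate}
\end{theorem}

There is no gap between the first two cases, since $j\log w/(mw)$ always has a subsequence that tends to $0$ or is bounded away from $0$. As $m\ge n/w$, the theorem covers every liquid degree when $w\le n/(\log n)^{C_0}$. For wider strips it misses only degrees $j>n-(\log n)^{C_0}$. The next estimate is coarser, but it has no exceptions.

\begin{theorem}[Bounds for every $n$]\label{thm:every}
At every point of the liquid regime with $w\ge2$,
\[ e^{-9j}\le\frac{\beta_j}{n^j(q+1)^{n-j}}\le\Big(\frac{en}{j}\Big)^{5j}. \]
Consequently $\log\beta_j\sim j\log n+(n-j)\log(q+1)$ as $n\to\infty$, uniformly in $j$ and $w$.
\end{theorem}

For a strip of fixed width, Theorem \ref{thm:main} gives the following.

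\begin{corollary}\label{cor:fixed}
Fix $w\ge2$.
\begin{enumerate}
\item If $w-1\le j=O(\sqrt n)$, then
\[ \beta_j\sim\frac{(q+1)^{n-qw-r}\,n^{qw+2r}}{2^r\,r!}\,\exp\Big(-\Big(1+\frac{w^2}2\Big)\frac{q^2}{n}\Big). \]
\item If $j/n\to\alpha\in(0,1-1/w)$, then $\frac1n\log(\beta_j/n!)$ tends to
\[ S_w(\alpha)=-(1-\alpha)\log y(z)-\alpha\log z,\qquad\text{where }\mu(z)=\frac{\alpha}{1-\alpha}. \]
The function $S_w$ is real-analytic and strictly concave.
\end{enumerate}
\end{corollary}

Part (1) supplies the constant in the theorem of \cite{AKM}. It shows that the resulting formula remains asymptotically correct for $j=o(\sqrt n)$, and fails when $j$ has order $\sqrt n$. In the physical language of \cite{AKM}, part (2) says that at fixed width the growth rate has no phase transition inside the liquid.

The closest earlier work is that of Alpert and Manin \cite{AM}. They found a basis for $H_*[\config(n,w);\Z]$, and this basis is our only topological input. In \cite[Section 5]{AM} they use exponential generating functions to show that, for each fixed $j$ and $w$, a finite computation expresses $\beta_j$ as a sum of products of polynomials and exponentials in $n$. Alpert \cite{Alpert} and Wawrykow \cite{Waw} interpreted this growth through representation stability. For hard squares in a rectangle, \cite{Squares} determines the leading term of $\log\beta_j$ when all parameters grow. We know of no earlier asymptotic formula for the strip in which $j$ or $w$ grows.

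The analytic methods we use, namely saddle points and the dominant pole of a sequence construction, are classical \cite{FS}. They were applied to Stirling numbers by Moser and Wyman \cite{MW}, and to the Betti numbers of $\overline{\mathcal M}_{0,n}$ by Choi and Kiem \cite{CK}. The main difficulty here is that $G$ changes with $n$ and the saddle point is not confined to a compact set.

Section \ref{sec:defs} recalls the Alpert--Manin basis and fixes notation. Section \ref{sec:gf} derives a generating function and proves part (3) of Theorem \ref{thm:main}. Sections \ref{sec:dilute} and \ref{sec:dense} prove parts (1) and (2). Section \ref{sec:every} proves Theorem \ref{thm:every}, Section \ref{sec:fixed} proves Corollary \ref{cor:fixed}, and Section \ref{sec:comments} describes what remains open.

\section{Definitions and notation}\label{sec:defs}

We need only the combinatorial description of the cycles of \cite{AM}. A \emph{wheel} of size $l\le w$ is a list of $l$ labels with the largest first, and it has degree $l-1$. Wheels are \emph{ranked} by size, with ties broken by the largest label. A \emph{filter} is a set of at least two disjoint wheels with $N>w$ labels in total, each wheel having size at least $N-w$. It has degree $N-2$. Degrees add under concatenation.

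\begin{theorem}[{Alpert--Manin \cite[Theorem B]{AM}}]\label{thm:AM}
The group $H_*[\config(n,w);\Z]$ is free abelian. It has a basis indexed by the concatenations of wheels and filters, using each of the labels $1,\dots,n$ once, in which
\begin{enumerate}
\item adjacent wheels not inside a filter appear in decreasing order of rank, and
\item a wheel immediately to the left of a filter ranks above the lowest-ranked wheel of that filter.
\end{enumerate}
\end{theorem}

In particular, $\beta_j$ does not depend on the coefficient field.

Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless we say otherwise. We write $\preceq$ for coefficientwise inequality, and $\|\theta\|$ for the distance from $\theta$ to $2\pi\Z$. For integers $N\ge2$ and $\theta,\psi\in[-\pi,\pi]$,
\begin{equation}\label{eq:cos}
\frac1N\sum_{d=0}^{N-1}\big(1-\cos(\theta+d\psi)\big)\gg\theta^2+\min(1,N^2\psi^2).
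\end{equation}
Indeed, the left side is at least $1-|\sin(N\psi/2)/(N\sin(\psi/2))|\gg\min(1,N^2\psi^2)$. The term $\theta^2$ then follows from $\theta^2\le2\|\theta+d\psi\|^2+2\min(\pi^2,N^2\psi^2)$.

Consider a power series in $y,z$ with nonnegative coefficients, and a point $(y,z)$ with nonnegative coordinates at which it is positive. Its \emph{law} at that point is the distribution on exponent vectors in which each term has probability proportional to its value. For example, the law of $e^{tH}$, with $t$ a positive multiple of $y$, is that of $\sum_lN_l\cdot(1,l-1)$ for independent Poisson variables $N_l$ of means $th_l$. Its characteristic function has modulus $e^{-t\DD}$, where
\[ \DD=\DD(\theta,\psi)=\sum_{l=1}^wh_l\big(1-\cos(\theta+(l-1)\psi)\big). \]

By \eqref{eq:G}, the law of $G$ is a mixture over \emph{types} $(k,a,s)$. Given the type, the vector is
\[ (2,w-1+a)+\sum_{l\ge k}N_l\cdot(1,l-1), \]
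where the $N_l$ are independent Poisson variables, of mean $syh_k$ for $l=k$ and $yh_l$ for $l>k$. Call a type \emph{good} if $k=1$ and $s\ge1/2$. Given a good type, the characteristic function has modulus at most $e^{-y\DD/2}$.

\section{The generating function}\label{sec:gf}

\begin{proposition}\label{prop:gf}
We have
\[ \sum_{m,j\ge0}\beta_j[\config(m+j,w)]\,\frac{y^mz^j}{(m+j)!}=\frac{e^{yH}}{1-G}. \]
\end{proposition}

\begin{proof}
Give a wheel of size $l$ the weight $yz^{l-1}$, and a filter with $N$ labels the weight $y^2z^{N-2}$. We use exponential generating functions in the labels.

Cut a basis element after each filter. This gives a sequence of \emph{segments}, each a possibly empty run of wheels followed by a filter, and then a final run of wheels. A run is determined by its set of wheels, so the final run contributes $e^{yH}$. It remains to show that a segment contributes $G$.

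The only condition on a segment is that its lowest-ranked wheel lies in the filter. Let that wheel have size $k$. The filter then has $w+1+a$ labels, with $0\le a<k$. First count segments with a marked wheel of size $k$ in the filter and no smaller wheel, ignoring the tie-breaking rule. The marked wheel contributes $1/k$, the rest of the filter contributes $\pi_{k,1}(w+1+a-k)$, the weight of the filter is $y^2z^{w-1+a}$, and the run contributes $e^{yH_{k,1}}$.

Suppose the segment has $c$ unmarked wheels of size $k$. By symmetry, the marked wheel has the lowest rank in exactly a fraction $1/(c+1)=\int_0^1s^c\,ds$ of the cases. So we give each unmarked wheel of size $k$ a factor $s$ and integrate, which yields \eqref{eq:G}.
\end{proof}

For example, when $w=2$ the proposition simplifies to
\[ \beta_j[\config(n,2)]=n!\,[y^{n-j}]\;e^y\Big(\sum_{a\ge1}\frac{a^2y^a}{(a+1)!}\Big)^j . \]
This gives $\beta_1[\config(4,2)]=31$ and $\beta_2[\config(6,2)]=1160$, in agreement with the table of Bauer and Parsons in \cite{AKM}.

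\begin{proof}[Proof of part (3) of Theorem \ref{thm:main}]
Only wheels of size $w$ contribute when $\delta=0$. With $t=yz^{w-1}/w$, the relevant part of the generating function is
\[ e^t\Big/\Big(1-t^2\int_0^1se^{st}\,ds\Big)=\frac1{1-t}. \qedhere\]
\end{proof}

We record two estimates for later use. For $N\ge1$, $w\ge2$ and $0\le s\le1$,
\begin{equation}\label{eq:pi}
0\le\pi_{k,s}(N)\le\frac1k,\qquad \pi_{1,s}(w)=\sum_{c=0}^w\frac{(s-1)^c}{c!}\in\Big[\frac13,1\Big].
\end{equation}
The second follows from the generating function $e^{(s-1)\xi}/(1-\xi)$ and the alternating series bounds. For the first, it is enough to treat $p_N=\pi_{k,1}(N)$. This vanishes for $0<N<k$, and for $N\ge k$ it satisfies $Np_N=1+\sum_{c=k}^{N-k}p_c$. By induction the right side is at most $N/k$.

\section{The dilute range}\label{sec:dilute}

\subsection{Proof overview of part (1) of Theorem \ref{thm:main}}

Write $G=yz^{w-1}e^{yH}\,\Phi$. For $0\le b\le q$, put $M=m-b$ and $R=j-b(w-1)$. Proposition \ref{prop:gf} gives
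\begin{equation}\label{eq:sumb}
\frac{\beta_j}{n!}=\sum_{b=0}^q\,[y^Mz^R]\;e^{(b+1)yH}\Phi^b .
\end{equation}
If $\Phi$ is replaced by $1$, the summand becomes $(b+1)^Mc_w(n-bw,M)/(n-bw)!$. We compare the two coefficients by applying the same local limit theorem to both.

Since $b+1\le4j/w$, the dilute hypothesis implies, uniformly in $b$, that
\begin{equation}\label{eq:dil}
M\sim m,\qquad\frac{M}{(b+1)\log w}\to\infty,\qquad\frac RM=o\Big(\frac w{\log w}\Big).
\end{equation}
Let $\nu(z)$ and $V(z)$ be the mean and variance of $l-1$ when $l$ has probability $h_l/H$. Define $z_0\ge0$ by $\nu(z_0)=R/M$.

\begin{proposition}\label{prop:llt}
Let $W$ be either $e^{(b+1)yH}\Phi^b$ or $e^{(b+1)yH}$. The following hold uniformly in $b$. The function $Wy^{-M}z^{-R}$ attains its infimum $I$ at a point with
\[ 0\le z\le1-1/w,\qquad y\sim\frac{M}{(b+1)H(z_0)}\to\infty, \]
where $z=0$ exactly when $R=0$. Moreover,
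\[ [y^Mz^R]\,W\sim I\cdot\begin{cases}\kappa(R)\big/\big(2\pi M\sqrt{V(z_0)}\big),&R\ge1,\\ (2\pi M)^{-1/2},&R=0.\end{cases} \]
\end{proposition}

The second choice of $W$ also gives an asymptotic formula for the numbers $c_w$ in Theorem \ref{thm:main}.

\begin{proof}[Proof of part (1) of Theorem \ref{thm:main}]
By Proposition \ref{prop:llt}, the ratio of the two coefficients is asymptotic to the ratio of the two infima, which is $E_b$. All terms are positive, so \eqref{eq:sumb} gives the formula.

The number $E_b$ lies between the values of $\Phi^b$ at the two minimizers. Lemma \ref{lem:Phi} below gives $\Phi=1-1/y+O(y^{-2})$ at both. This proves the estimate for $\log E_b$ with $\eta_b=H(z_0)$. The statements about $\eta_b$ follow from $\nu(z_0)=R/M\ll j/m$ and \eqref{eq:mom} below.
\end{proof}

\subsection{Technical lemmas}

In this subsection $0\le z\le1-1/w$ and $L=1/(1-z)$. Thus $L\le w$, and $h_l\ge1/(el)$ for $l\le L$.

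\begin{lemma}\label{lem:H}
For $z>0$ and $c=1,2,3$,
\begin{equation}\label{eq:mom}
H\asymp1+\log L,\qquad\sum_l(l-1)^ch_l\asymp zL^c,\qquad HV\asymp zL^2 .
\end{equation}
If $\omega(\psi)$ is an argument of $H(ze^{i\psi})$, then on $[-\pi,\pi]^2$,
\begin{equation}\label{eq:D}
\DD(\theta,\psi)\gg H\,\|\theta+\omega(\psi)\|^2+z\log(1+L^2\psi^2).
\end{equation}
Hence $\iint e^{-t\DD}\ll1/(tL\sqrt{zH})$ for all $t$ larger than an absolute constant.
\end{lemma}

\begin{proof}
For the first two estimates, bound above by the infinite series, and below by the terms with $l\le\max(2,L)$.

Put $\rho=|H(ze^{i\psi})|$. Then $\DD=H-\rho\cos(\theta+\omega)$, so
\[ \min_\theta\DD=H-\rho,\qquad \DD\ge\tfrac12(H-\rho)+\tfrac14H\big(1-\cos(\theta+\omega)\big). \]
If $L\le8$, the terms $l=1,2$ and \eqref{eq:cos} give $H-\rho\gg z\psi^2$. If $L>8$, apply \eqref{eq:cos} to each block $N\le l<2N$, where $N$ runs over the powers of two in $[2,L/2]$. This gives
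\[ H-\rho\gg\sum_N\min(1,N^2\psi^2)\gg\log(1+L^2\psi^2), \]
and \eqref{eq:D} follows.

Letting $\psi\to0$ gives $HV\gg zL^2$. The reverse inequality is the case $c=2$. For the last claim, integrate \eqref{eq:D} first in $\theta$ and then in $\psi$, treating $z<1/2$ and $z\ge1/2$ separately.
\end{proof}

\begin{lemma}\label{lem:Phi}
Let $y$ be larger than an absolute constant, and put $f(\theta,\psi)=\Phi(ye^{i\theta},ze^{i\psi})$. For $|\theta|\le1/10$ and $zL|\psi|\le1/10$,
\[ f=1-\frac{e^{-i\theta}}y+O(y^{-2}),\qquad f_\theta,f_{\theta\theta}\ll1,\qquad f_\psi,f_{\theta\psi}\ll zL,\qquad f_{\psi\psi}\ll zL^2 . \]
Under the law of $e^{yH}\Phi$, the type fails to be good with probability $O(e^{-y/5})$.
\end{lemma}

\begin{proof}
Put $u=ye^{i\theta}$ and $\zeta=ze^{i\psi}$. The contribution of $k=1$ to $f$ is
\[ u\int_0^1\pi_{1,s}(w)\,e^{-u(1-s)}\,ds . \]
It does not depend on $\psi$. Since $\pi_{1,s}(w)=s+O((1-s)^2)$, it equals $1-1/u+O(y^{-2})$, and its first two $\theta$-derivatives are $O(1)$. At $\theta=0$, the range $s<1/2$ contributes at most $e^{-y/2}$.

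A type with $k\ge2$ contributes
\[ \frac uk\,\pi_{k,s}(w+1+a-k)\,\zeta^ae^{-uD(\zeta)},\qquad\text{where }D=H-H_{k,s}. \]
The polynomial $D$ has nonnegative coefficients. With $\lambda=\min(k,L)$, we have $D(z)\ge\max(1,e^{-1}\log\lambda)$. The first two $\psi$-derivatives of $D(\zeta)$ are bounded by $zL$ and $zL^2$. Hence $|D(\zeta)-D(z)|\le1/10$, and $\re(uD(\zeta))\ge\frac45yD(z)$. For large $y$ we therefore have
\[ (1+yD(z))^2\,|e^{-uD(\zeta)}|\ll e^{-y/4}/\lambda . \]
Also,
\[ \sum_{a<k}z^a\le\lambda,\qquad\sum_{a<k}az^a\le zL\lambda,\qquad\sum_{a<k}a^2z^a\le2zL^2\lambda . \]
Now differentiate at most twice, use $\pi_{k,s}\le1/k$, and sum $k^{-2}$ over $k$. The total contribution of $k\ge2$ is $O(y^3e^{-y/4})$ times $1$, $zL$ or $zL^2$, according as the number of $\psi$-derivatives is $0$, $1$ or $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:llt}]
It suffices to work along an arbitrary sequence $b=b(n)$, and we may pass to subsequences. We treat $W=e^{(b+1)yH}\Phi^b$. The proof for the other choice is the same, with all terms involving $\Phi$ omitted. Put $t=(b+1)y$, and let $X=(X_1,X_2)$ have the law of $W$ at $(y,z)$.

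\smallskip\noindent\textbf{Step 1: the saddle point.}
Consider the region $M/2\le tH\le2M$, $0\le z\le1-1/w$, which is a rectangle in the coordinates $(tH,z)$. On it, $y\to\infty$ uniformly by \eqref{eq:dil}. Lemmas \ref{lem:H} and \ref{lem:Phi} give
\[ \E X_1=tH\,(1+O(1/y)),\qquad\E X_2=tH\nu(z)\,(1+O(1/y)). \]
So $\E X_1-M$ has opposite signs on the two sides $tH=M/2$ and $tH=2M$. We have $\nu(0)=0$ and $\nu(1-1/w)\gg w/\log w$. So for $R\ge1$, the function $\E X_2/\E X_1-R/M$ has opposite signs on the other two sides. The Poincar\'e--Miranda theorem gives a point with $\E X=(M,R)$. For $R=0$, take $z=0$ and use the intermediate value theorem.

The function $\log W$ is convex in $(\log y,\log z)$, and $W$ is increasing in $z$. So this point attains the infimum $I$, and
\[ [y^Mz^R]\,W=I\cdot\PP(X=(M,R)). \]

Suppose $R\ge1$. Then $\nu(z)\sim\nu(z_0)$. By \eqref{eq:mom}, the derivative of $\log\nu$ with respect to $\log z$ is $V/\nu\asymp L$. Those of $\log H$ and $\log V$ are $O(L)$, the latter because the third cumulant is $O(zL^3/H)$. Hence $H(z)\sim H(z_0)$ and $V(z)\sim V(z_0)$.

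\smallskip\noindent\textbf{Step 2: a global bound.}
Let $\chi$ be the characteristic function of $X$. Since $W=e^{yH}(e^{yH}\Phi)^b$, Lemma \ref{lem:Phi} gives, for some $\varepsilon=O(e^{-y/5})$,
\[ |\chi|\le e^{-y\DD}\big(\varepsilon+(1-\varepsilon)e^{-y\DD/2}\big)^b. \]
For $0\le x\le1$ we have $\varepsilon+(1-\varepsilon)x^2\le\max(x,2\varepsilon)$. Therefore
\begin{equation}\label{eq:chi}
|\chi|\le e^{-t\DD/4}+(2\varepsilon)^be^{-y\DD},
\end{equation}
and the last term may be omitted if $b=0$.

\smallskip\noindent\textbf{Step 3: the case $R\to\infty$.}
Since $R\asymp tzL$ and $t\to\infty$, we have $tz\to\infty$. Put $S_1=\sqrt{tH}$ and $S_2=L\sqrt{tz}$. Fix $T,T'$, and let $|\theta|\le T/S_1$ and $|\psi|\le T'/S_2$. Lemma \ref{lem:Phi} applies there, and Taylor's theorem gives
\[ \log\chi-i(M\theta+R\psi)=-\frac t2\sum_lh_l\big(\theta+(l-1)\psi\big)^2+o(1). \]
Indeed, the cubic error is $O(tH|\theta|^3+tzL^3|\psi|^3)=o(1)$, and the nonlinear part of $b\log f$ is $O(b\theta^2+bzL^2\psi^2)=o(1)$. The quadratic form $t\sum_l h_l(\theta+(l-1)\psi)^2$ has determinant $t^2H^2V\asymp S_1^2S_2^2$, and its diagonal entries have orders $S_1^2$ and $S_2^2$.

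By Lemma \ref{lem:H}, the last term of \eqref{eq:chi} has integral
\[ O\big((2\varepsilon)^b(b+1)/(S_1S_2)\big)=o\big(1/(S_1S_2)\big). \]
For $|\psi|\le T'/S_2$ we may take $|\omega(\psi)|\ll T'/S_1$. So by \eqref{eq:D}, the integral of $e^{-t\DD/4}$ outside the box is an arbitrarily small multiple of $1/(S_1S_2)$, once $T'$ and then $T$ are large. Fourier inversion gives
\[ \PP(X=(M,R))\sim\frac1{2\pi tH\sqrt{V(z)}}\sim\frac{\kappa(R)}{2\pi M\sqrt{V(z_0)}} . \]

\smallskip\noindent\textbf{Step 4: the case of constant $R$.}
Now $z=O(1/t)$, $t\sim M$ and $tz/2\to R$. Lemma \ref{lem:Phi} applies for all $\psi\in[-\pi,\pi]$. For bounded $\theta'$ and $\theta=\theta'/\sqrt M$ it gives, uniformly,
\[ \chi(\theta,\psi)\,e^{-iM\theta}\to\exp\big(-\theta'^2/2+R(e^{i\psi}-1)\big). \]
Here we used that changing $\psi$ changes $b\log f$ by $O(bz)=o(1)$.

We have $\omega=O(1/M)$, so \eqref{eq:D} dominates the first term of \eqref{eq:chi} by a Gaussian in $\theta'$. (For $z=0$, simply $\DD=1-\cos\theta$.) The last term has integral $O((2\varepsilon)^by^{-1/2})=o(M^{-1/2})$. Thus
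\[ \PP(X=(M,R))\sim(2\pi M)^{-1/2}R^Re^{-R}/R! . \]
This is the claim, since $MV(z_0)\sim R$ when $R\ge1$.
\end{proof}

\section{The dense range}\label{sec:dense}

\subsection{Proof overview of part (2) of Theorem \ref{thm:main}}

Let $(M,J)$ have the law of $G$ at $(y(z),z)$. Implicit differentiation of $G=1$ gives
\[ yG_y=\E M,\qquad\mu=\frac{\E J}{\E M},\qquad\sigma^2=\frac{\E(J-\mu M)^2}{\E M}. \]
The series $G$ contains the monomials $y^2z^{w-1}$ and $y^2z^{2w-2}$, so $\sigma^2>0$. Thus $-\log y(z)$ is a strictly convex function of $\log z$, with slope $\mu$.

Every monomial of $G$ has $0<J\le(w-1)M$, so $0<\mu<w-1$. If $y^cz^d$ occurs in $G$, then $-\log y(z)-(d/c)\log z$ is bounded below, and so $\inf\mu\le d/c\le\sup\mu$. Apply this to $y^2z^{2w-2}$, and to $y^cz^{w-1}$ for all $c\ge2$. It follows that $\mu$ is an increasing bijection onto $(0,w-1)$.

From now on, $\mu(z)=j/m\ge\epsilon w/\log w$ for a fixed $\epsilon>0$, and $y=y(z)$. Put $\Delta=(w-1)M-J\ge0$, so that
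\[ \frac{\E\Delta}{\E M}=\frac\delta m,\qquad\sigma^2=\frac{\E(\Delta-M\delta/m)^2}{\E M}. \]
Let $X_1,X_2,\dots$ be independent copies of $(M,\Delta)$. Let $X_0=(M_0,\Delta_0)$ be an independent vector obtained in the same way from the law of $e^{yH}$. By Proposition \ref{prop:gf},
\begin{equation}\label{eq:U}
\frac{\beta_j}{n!}=e^{yH}y^{-m}z^{-j}\,U,\qquad U=\sum_{b\ge0}\PP\big(X_0+\dots+X_b=(m,\delta)\big).
\end{equation}
So we need a local renewal theorem that is uniform in the step distribution. The hypothesis on $m$ allows us to lose powers of $\log n$ in proving it.

In this section, constants in $\ll$ may depend on $\epsilon$, and $n$ is large in terms of $\epsilon$. We write $f\lesssim g$ if $f\le(\log n)^Cg$ for an absolute constant $C$. Put
\[ g(u,\psi)=\E e^{uM+i\psi\Delta},\qquad g_0(u,\psi)=\E e^{uM_0+i\psi\Delta_0}. \]

\begin{lemma}\label{lem:hyp}
There are an absolute constant $A\ge1$ and numbers $L\in[1,n]$, $p\in(0,1]$, with $L\le2$ if $p<1/2$, such that the following hold with $\Lambda=(\log n)^A$ and $\gamma(\psi)=p\min(1,L^2\psi^2)$.
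\begin{enumerate}
\item[(a)] $\E\big[1_{\Delta\ge c}\,e^{(M+\Delta/L)/\Lambda}\big]\le\Lambda p^c$ for $c=0,1,2$, and likewise for $(M_0,\Delta_0)$.
\item[(b)] $1-|g(i\theta,\psi)|\ge(\theta^2+\gamma(\psi))/\Lambda$ for $\theta,\psi\in[-\pi,\pi]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:renewal}
Assume (a) and (b). If $\delta\ge1$ and $m\ge(\log n)^{C_0}$, with $C_0$ large in terms of $A$, then
\[ U\sim\frac{\kappa(\delta)}{\E M\,\sqrt{2\pi m\sigma^2}} . \]
\end{lemma}

Part (2) of Theorem \ref{thm:main} follows by substituting this into \eqref{eq:U}.

\subsection{Technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:hyp}]
Put $K=\log n$ and $\ell=1+\log w\le2K$. We distinguish two cases according to the size of $z$.

\smallskip\noindent\textbf{Case 1: $z^{w-1}\le K^{10}$.}
We take $L=w$ and $p=1$. By \eqref{eq:G} and \eqref{eq:pi},
\begin{equation}\label{eq:two}
\tfrac13\,yz^{w-1}e^{yH}(1-e^{-y})\le G\le\ell\,y^2z^{w-1}\max(1,z^{w-1})\,e^{yH}.
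\end{equation}
Let $\tau=\max(0,w\log(1/z))$. The lower bound gives $y\le\tau+2$. Since $H\le\ell\max(1,z^{w-1})$, the upper bound gives $y\gtrsim1$, and also $y(1)\ge1/(2\ell)$. If $z<1$, convexity gives
\[ \frac{\epsilon\tau}{\log w}\le\mu(z)\log\frac1z\le\log\frac{y(z)}{y(1)}\le\log\big(2\ell(\tau+2)\big). \]
Hence in all cases $\tau\ll\ell^2$, and so $z\gg1$ and $yH\lesssim1$.

Both $M-2$ and $M_0$ are stochastically dominated by a Poisson variable of mean $yH$. Also $\Delta\le wM$ and $\Delta_0\le wM_0$. This proves (a).

The good types contribute at least $\frac13yz^{w-1}e^{yH}(1-e^{-y/2})$ to $G$. Comparing with \eqref{eq:two}, their probability is $\gtrsim1$. Put $N=\max(2,\lfloor w/(1+\tau)\rfloor)$. Then $w\lesssim N\le w$, and $h_l\gg1/N$ for $l\le N$. So \eqref{eq:cos} gives
\[ 1-|\E e^{i\theta M+i\psi J}|\gtrsim1-e^{-y\DD/2}\gtrsim\|\theta\|^2+\min(1,w^2\psi^2). \]
Now (b) follows from $\theta M+\psi\Delta=(\theta+(w-1)\psi)M-\psi J$ and
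\[ \|\theta\|^2\le2\|\theta+(w-1)\psi\|^2+2\min(\pi^2,w^2\psi^2). \]

\smallskip\noindent\textbf{Case 2: $z^{w-1}>K^{10}$.}
Put $v=1/z$, and take $p=v$ and $L=1/(1-v)$. Then
\[ 1/\log z\le L\le1+1/\log z\le1+w/2. \]
With $x=yz^{w-1}$ we have $y^Mz^J=x^Mv^\Delta$. Write $\tilde G(x,v)$ for $G$ in these variables, and put $B=xL/w$.

A wheel of size $w-d$ contributes $\lambda_d=xv^d/(w-d)$. By \eqref{eq:pi}, the filters with $2w-d$ labels contribute at most $x^2v^df_d$, where $f_d=\sum_{k=w-d}^wk^{-2}$. Let $v_1=\max(\sqrt v,1/2)$. We claim that
\begin{equation}\label{eq:sums}
\sum_{d<w}\frac{v_1^d}{w-d}\ll\frac Lw,\qquad\sum_{d<w}v_1^df_d\ll\Big(\frac Lw\Big)^2 .
\end{equation}
For the terms with $d\le w/2$, use $f_d\le4(d+1)/w^2$ and $1/(1-v_1)\le2L$. The other terms total $O(\ell v_1^{w/2})$ in each sum. If $v_1=1/2$, this is $O(w^{-2})$. If $v_1=\sqrt v$, put $\tau'=w\log z\ge10\log K$. Then
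\[ \ell v_1^{w/2}\le2e^{\tau'/10-\tau'/4}\ll\tau'^{-2}\le(L/w)^2 . \]
Since $L\le w$, this proves \eqref{eq:sums}. Consequently
\[ 1=\tilde G(x,v)\le\tilde G(ex,v_1)\ll B^2e^{O(B)}, \]
and so $B\gg1$.

Any two wheels whose sizes total more than $w$ form a filter. Put $B'=\sum_{d<w/2}\lambda_d$, so that $B'\ge B(1-v^{w/2})\ge B/2$. Then $1=G\ge B'^2/2$, and hence $B\asymp B'\asymp1$. It follows that
\[ \E\big[e^M(v_1/v)^\Delta\big]=\tilde G(ex,v_1)\ll1 . \]
By \eqref{eq:sums}, the same bound holds for $(M_0,\Delta_0)$. We always have $v_1/v\ge e^{1/(2L)}$. When $v<1/4$, we also have $v_1/v\ge e^{1/4}/(3v)$. These two inequalities give (a).

For (b), let $\mathsf a$ be the measure with mass $\lambda_d$ at $(1,d)$ for each $d\le w/2$. Let $\mathsf a'$ be its restriction to $d<w/2$, and let $\mathsf e$ be the unit mass at the origin. Three wheels whose sizes have pairwise sums greater than $w$ form a segment in two ways, by putting the lowest-ranked wheel in a filter with either of the others. Hence the law of $(M,\Delta)$ dominates the measure
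\[ \tfrac12\,\mathsf a'*\mathsf a'+\tfrac13\,\mathsf a'*\mathsf a'*\mathsf a\;\ge\;\tfrac13\,\mathsf a'*\mathsf a'*(\mathsf e+\mathsf a). \]
The total mass $|\mathsf a|$ is $O(1)$, so
\[ 1-|g(i\theta,\psi)|\ge\tfrac13B'^2\big(1+|\mathsf a|-|1+\hat{\mathsf a}(\theta,\psi)|\big)\gg\sum_{d\le w/2}\lambda_d\big(1-\cos(\theta+d\psi)\big). \]
If $L\ge2$, then $\lambda_d\gg1/L$ for $d<\lfloor L\rfloor$, and \eqref{eq:cos} gives (b). If $L<2$, the terms $d=0,1$ give $\gg\theta^2+v\|\theta+\psi\|^2\gg\theta^2+v\psi^2$, which is again (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renewal}]
Let $\hat U(\psi)$ be the coefficient of $t^m$ in $g_0/(1-g)$, where $t=e^u$. Then
\[ U=\frac1{2\pi}\int_{-\pi}^\pi\hat U(\psi)e^{-i\delta\psi}\,d\psi . \]
Condition (a) has the following consequences for $\re u\le1/(2\Lambda)$. Derivatives of $g$ and $g_0$ of order at most three are $\lesssim1$ if taken in $u$ only. They are $\lesssim pL^c$ if they involve $c\ge1$ differentiations in $\psi$. Replacing $\psi$ by $0$ changes $g$, $g_u$ and $g_0$ by $\lesssim p\min(1,L|\psi|)\le\sqrt{\gamma(\psi)}$. Together with (b), we get
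\begin{equation}\label{eq:gap}
|g(u,\psi)|\le1-\frac{(\im u)^2+\gamma(\psi)}{\Lambda}+(\log n)^{C}\re u
\end{equation}
for $0\le\re u\le1/(2\Lambda)$ and $|\im u|\le\pi$, where $C$ is a constant. Also $|g|<1$ for $\re u<0$.

The claimed main term is $\gtrsim n^{-3/2}$, so errors of size $O(n^{-10})$ are negligible. Below, $\rho_1$, $\rho$ and $\gamma_0$ are fixed negative powers of $\log n$, each sufficiently small in terms of those before it. The constant $C_0$ is chosen last.

\smallskip\noindent\textbf{Step 1: the dominant pole.}
Since $g_u(0,0)=\E M\ge1$, we have $|1-g(u,0)|\ge|u|/2$ for $|u|\le\rho_1$. Use \eqref{eq:gap} where $|\im u|\ge\rho_1/2$. We find that $1-g(\cdot,0)$ has only the simple zero $t=1$ in the disk $|t|\le e^\rho$, and has modulus $\gtrsim1$ on the boundary circle.

Suppose $\gamma(\psi)\le\gamma_0$. By Rouch\'e's theorem, $1-g(\cdot,\psi)$ also has exactly one zero $t=e^{u(\psi)}$ in this disk, and it too has modulus $\gtrsim1$ on the boundary. A second application, on a small circle about $u=0$, gives $|u(\psi)|\lesssim p\min(1,L|\psi|)$. By \eqref{eq:gap}, $\re u(\psi)\gtrsim\gamma(\psi)$. The residue at the zero gives, uniformly,
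\begin{equation}\label{eq:res}
\hat U(\psi)=\frac{1+o(1)}{\E M}\,e^{-mu(\psi)}+O(n^{-10}).
\end{equation}
Now suppose $\gamma(\psi)>\gamma_0$. Then \eqref{eq:gap} gives $|1-g|\gtrsim1$ on a disk $|t|\le e^{\rho'}$ with $\rho'\gtrsim1$. So $\hat U(\psi)=O(n^{-10})$.

Implicit differentiation of $g(u(\psi),\psi)=1$ gives
\[ u'(0)=-i\delta/m,\qquad u''(0)=\sigma^2,\qquad|u'''|\lesssim pL^3 . \]
Letting $\psi\to0$ in $\re u(\psi)\gtrsim\gamma(\psi)$ shows that $\sigma^2\gtrsim pL^2$.

\smallskip\noindent\textbf{Step 2: the case $mp\ge(\log n)^{C_2}$.}
Choose $C_1$ large, and then $C_2$ much larger. For $|\psi|>(\log n)^{C_1}/(L\sqrt{mp})$, Step 1 gives $\hat U=O(n^{-10})$. On the remaining interval, \eqref{eq:res} applies, and
\[ -mu(\psi)=i\delta\psi-m\sigma^2\psi^2/2+o(1). \]
The length of this interval is of larger order than $(m\sigma^2)^{-1/2}$. So $U\sim1/(\E M\sqrt{2\pi m\sigma^2})$.

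Finally, (b) at $(\theta,\psi)=(0,1/L)$ gives $\E\Delta/L\ge p/\Lambda$. Hence $\delta\gtrsim mp$, so $\delta\to\infty$ and $\kappa(\delta)\to1$.

\smallskip\noindent\textbf{Step 3: the case $mp<(\log n)^{C_2}$.}
If $C_0$ is large, then $p\le\gamma_0$ and $L\le2$, and $mp^2$ is smaller than any prescribed negative power of $\log n$. In particular, \eqref{eq:res} holds for all $\psi$.

By (a) with $c=1,2$, the following hold up to errors $\lesssim p^2$. The quantities $\E\Delta$, $\PP(\Delta=1)$ and $\sigma^2\,\E M$ are equal, and
\[ 0=g(u(\psi),\psi)-1=u(\psi)\,\E M+(e^{i\psi}-1)\,\E\Delta . \]
Hence $-mu(\psi)=\delta(e^{i\psi}-1)+o(1)$ and $m\sigma^2=\delta+o(1)$. Since
\[ \int_{-\pi}^\pi|\exp(\delta(e^{i\psi}-1))|\,d\psi\ll\delta^{-1/2}, \]
Fourier inversion gives
\[ U\sim\frac{\delta^\delta e^{-\delta}}{\delta!\;\E M}\sim\frac{\kappa(\delta)}{\E M\,\sqrt{2\pi m\sigma^2}} . \qedhere\]
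\end{proof}

\section{Bounds for every $n$}\label{sec:every}

\begin{proof}[Proof of Theorem \ref{thm:every}]
We use $(n/e)^j\le n!/m!\le n^j$.

\smallskip\noindent\textbf{Upper bound.}
By \eqref{eq:pi}, we have $H\preceq1/(1-z)$ and $G\preceq2y^2z^{w-1}(1-z)^{-1}e^{y/(1-z)}$. Therefore
\[ \frac{\beta_j}{n!}\le\sum_{b\le\min(q,m/2)}\frac{2^b(b+1)^{m-2b}}{(m-2b)!}\binom nj\le\frac{(q+1)^m}{m!}\binom nj\sum_{b\le q}2^b\Big(\frac m{b+1}\Big)^{2b}. \]
For $b\le j$, both $\binom nj$ and $(m/(b+1))^b$ are at most $(en/j)^j$. Since $\sum_{b\le q}2^b\le e^{2j}$, the upper bound follows.

\smallskip\noindent\textbf{Lower bound when $m>2q$.}
By \eqref{eq:pi}, $G\succeq\frac13yz^{w-1}(e^y-1)$. The coefficient of $z^r$ in $e^{yH}$ is $e^y$ if $r=0$, and is $\succeq ye^y/(r+1)$ if $r\ge1$. Put $N=m-q$ or $N=m-q-1$ in these two cases, so that $N\ge q$. Then
\[ \frac{\beta_j}{n!}\ge\frac{3^{-q}}{r+1}\,[y^N]\,(e^y-1)^qe^y\ge\frac{3^{-q}}{r+1}\cdot\frac{q!\,(q+1)^{N-q}}{N!}. \]
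The last step counts the maps $\{1,\dots,N\}\to\{0,\dots,q\}$ that restrict to a permutation of $\{1,\dots,q\}$. Now $q!\ge(q+1)^qe^{-q}$ and $m!/N!\ge(q+1)^q$. So
\[ \beta_j\ge\frac{n!}{m!}\cdot\frac{(q+1)^m(3e)^{-q}}{(q+1)(r+1)}\ge e^{-9j}n^j(q+1)^m . \]

\smallskip\noindent\textbf{Lower bound when $m\le2q$.}
Here $n\le3j$. Since $\delta\ge0$, we have $m\ge q$, with equality only if $r=0$. Take $q$ wheels of size $w$. If $m>q$, also take one wheel of size $r+1$ and $m-q-1$ wheels of size $1$.

Pair each smaller wheel with a wheel of size $w$, and pair up the remaining wheels, leaving at most one over. Each pair is a filter. Arrange the filters in a fixed order, with the leftover wheel last. Every labeling gives a basis element of degree $j$. The product of the wheel sizes is at most $e^n$, so we obtain at least $n!\,2^{-m}e^{-n}$ distinct basis elements. Thus
\[ \beta_j\ge n^ne^{-3n}\ge e^{-9j}n^j(q+1)^m . \]

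\smallskip
For the last assertion, $j\log n+m\log(q+1)$ is at least $\max(j\log n,\,n\log2)$. The error $O(j\log(en/j))$ is $o(n)$ if $j=o(n)$, and is $o(j\log n)$ if $j/n$ is bounded away from zero.
\end{proof}

\section{Strips of fixed width}\label{sec:fixed}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
(1) We are in the dilute range, and all the $E_b$ are bounded above and below. In the term $b=q$ of Theorem \ref{thm:main}, we have $m-q=n-qw-r$ and
\[ \frac{n!}{(n-qw)!}\sim n^{qw}e^{-q^2w^2/(2n)},\qquad c_w(n-qw,m-q)\sim\frac{n^{2r}}{2^rr!},\qquad E_q\sim e^{-q^2/n}. \]
The middle estimate holds because $r$ is bounded, so that almost all the permutations counted are products of $r$ disjoint transpositions. This term gives the stated formula.

The term of index $b<q$ equals
\[ n!\,E_b\,\frac{(b+1)^{m-b}}{(m-b)!}\,[z^R]H^{m-b},\qquad R=r+(q-b)(w-1). \]
We have $[z^R]H^{m-b}\le n^R$ and $[z^r]H^{m-q}\ge1/w$. So the ratio of this term to the term $b=q$ is at most a constant times
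\[ \big(n^{2w}e^{-(m-q)/(q+1)}\big)^{q-b}. \]
Since $q=O(\sqrt n)$, the sum of these ratios tends to zero.

(2) We are in the dense range, and $z$ stays in a compact subset of $(0,\infty)$. Part (2) of Theorem \ref{thm:main} gives the limit. It is real-analytic in $\alpha$ by the implicit function theorem, since $\mu'>0$. Differentiating and using $(1-\alpha)\mu=\alpha$ gives $S_w'(\alpha)=\log(y(z)/z)$. As $\alpha$ increases, $z$ increases and $y(z)$ decreases. So $S_w'$ is strictly decreasing.
\end{proof}

\section{Comments}\label{sec:comments}

\begin{enumerate}
\item We have not found an asymptotic formula in the corner where $m<(\log n)^{C_0}$, $\delta\ge1$, and the dilute hypothesis fails. This corner occurs only for $w>n/(\log n)^{C_0}$. There Proposition \ref{prop:gf} and the cell count of \cite{AKM} give
\[ \frac{n!}{m!\,w^m}\le\beta_j\le n!\,n^m, \]
so $\log\beta_j=\log n!+O((\log n)^{C_0+1})$. We have made no attempt to optimize $C_0$.

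\item If $j\le(1-\epsilon)n$ for a fixed $\epsilon>0$ and $j/w=o(\sqrt n)$, then all the factors $E_b$ tend to $1$, and part (1) of Theorem \ref{thm:main} becomes purely combinatorial. The sum counts the ways to place $b$ full columns of $w$ disks along the strip, arrange the other disks into $m-b$ wheels, and distribute these wheels among the $b+1$ compartments. It would be interesting to explain this count geometrically.
\end{enumerate}

\end{document}
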